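# Approximating Geometric Knapsack without Corridors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional geometric knapsack problem (2DK) asks for a most profitable subset of given rectangles that can be packed into a square without rotations. Gálvez, Grandoni, Heydrich, Ingala, Khan and Wiese [FOCS 2017] were the first to beat the factor 2 in polynomial time. They obtained $\frac{17}{9}+\varepsilon$ from a PTAS for *L-packings* and a long analysis of corridor decompositions. Kar, Khan and Wiese [STOC 2026] improved the factor to $\frac{13}{7}+\varepsilon$.

We give short proofs of both the PTAS and the $\frac{17}{9}+\varepsilon$ bound. In the PTAS, a one-pass coloring replaces a recursive construction, and the running time drops to $n^{O(1/\varepsilon)}$. For 2DK we use no corridors. We run three independent algorithms, and one weighted average of their guarantees gives $\frac{28}{15}+\varepsilon$. One further lemma improves the bound to $\frac{11}{6}+\varepsilon$.

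## 1 Introduction

An instance of 2DK consists of a knapsack $K=[0,N]^2$ and a set $I$ of $n$ items. Item $i$ is an open axis-parallel rectangle with width $w(i)\le N$, height $h(i)\le N$ and profit $p(i)$, all positive integers. A *packing* translates some of the items to pairwise disjoint positions in $K$, and we look for a packing of maximum profit. We fix an optimal packing $OPT$ and denote its profit by $opt$. For a set $A$ of items, $w(A)$, $h(A)$ and $p(A)$ denote sums over $A$.

For many years the best polynomial-time guarantee was the factor $2+\varepsilon$ of Jansen and Zhang [8]. One obstacle to improving it is the interaction of very wide items with very tall ones. Gálvez et al. [5] isolated this obstacle in the *L-packing* problem, in which wide items are stacked at the bottom right of $K$ and tall items at the top left. They gave a PTAS for that problem and derived a $(\frac{17}{9}+\varepsilon)$-approximation for 2DK.

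Their proof has two laborious parts. The PTAS rests on a recursion of depth up to $1/\varepsilon$ that deletes and shifts items. The second part deals with items that are large in both dimensions, which cannot be ignored when profits are arbitrary. It starts from the corridor decomposition of Adamaszek and Wiese [1], cuts the corridors into boxes in seven different ways, and reroutes them around profitable items. Kar, Khan and Wiese [9], who also work with corridors, recently simplified the result and reached $\frac{13}{7}+\varepsilon$.

### 1.1 Our contribution

We replace both parts by short arguments. The first result is the PTAS of [5], with a better running time.

**Theorem 1.** *A $(1+\varepsilon)$-approximate L-packing can be computed in time $n^{O(1/\varepsilon)}$.*

As in [5], the task is to restrict the coordinates of the items to a set of polynomial size. We color a stack with $k=1/\varepsilon$ colors so that the $k$ tallest items of *every* prefix have different colors. Deleting the cheapest color then creates, in all prefixes at once, enough room for rounding. The resulting set has size $n^{O(1/\varepsilon)}$, compared with $n^{O(1/\varepsilon^{1/\varepsilon})}$ in [5].

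The second result contains the $\frac{17}{9}+\varepsilon$ bound. To our knowledge it is also the best factor known.

**Theorem 2.** *For every constant $\varepsilon>0$, weighted 2DK has a polynomial-time $(\frac{11}{6}+\varepsilon)$-approximation algorithm.*

The algorithm returns the best of three packings. One is an L-packing, and one comes from a slightly narrowed knapsack. These two already appear in the $\frac{16}{9}+\varepsilon$ approximation of [5] for unit profits. The third packing recovers the profit of all large items of $OPT$ and half of the remaining profit. It is the only addition needed for arbitrary profits.

Sections 2–4 prove the factor $\frac{28}{15}+\varepsilon$, which suffices for the theorem of [5] since $\frac{28}{15}<\frac{17}{9}$. Section 5 sharpens the analysis to $\frac{11}{6}+\varepsilon$. We cite two older results without proof: the resource augmentation scheme of Jansen and Solis-Oba [7], which [5] also uses, and the rounding theorem of Shmoys and Tardos [11]. No result of [5] or [9] is assumed. We do not treat the separate bounds of [5] for unit profits and for rotations.

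### 1.2 Other related work

A PTAS for 2DK is known when the ratios of profit to area lie in a bounded range [3]. There is a QPTAS for quasi-polynomially bounded data [1], and a pseudo-polynomial $(\frac43+\varepsilon)$-approximation [6].

Several of our ingredients are borrowed. From [5] come the dynamic program of Lemma 4, the $\frac34$ bound of Lemma 7 (our proof differs), and the random strip of Lemma 9. So do the ideas of paying for rounding with one tall item, of filling containers through an assignment problem, and of measuring items against a grid spanned by an iteratively enlarged set of retained items. A single huge item is also treated separately in [5, 9].

The coloring in Lemma 5 is the folklore polychromatic coloring of points with respect to quadrants; see [2] for the harder case of bottomless rectangles. Lemma 13 follows the linear grouping argument of Kenyon and Rémila [10].

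Throughout, $1/\varepsilon\ge 10$ is an integer.

## 2 A PTAS for L-packings

We are given disjoint sets $I_{hor}$ and $I_{ver}$ of *horizontal* items, with $w(i)>N/2$, and *vertical* items, with $h(j)>N/2$. We are also given $w_L,h_L\le N$. An *L-packing* is a packing in which

- the horizontal items lie in $[0,N]\times[0,h_L]$ and touch the right side of $K$, and
- the vertical items lie in $[0,w_L]\times[0,N]$ and touch the top side of $K$.

This is the form in which [5] solves the problem. A horizontal item $i$ and a vertical item $j$ that touch these sides are disjoint if and only if

$$top(i)+h(j)\le N\qquad\text{or}\qquad right(j)+w(i)\le N. \tag{1}$$

Order $I_{hor}$ by non-increasing width and $I_{ver}$ by non-increasing height. The *canonical arrangement* of $H\subseteq I_{hor}$ and $V\subseteq I_{ver}$ uses these orders and leaves no gaps. It stacks $H$ upwards from the bottom right corner of $K$, and $V$ rightwards from the top left corner.

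In a packing, we say that $j$ lies *below* $i$ if some vertical line meets both items and meets $j$ lower. *Above*, *left* and *right* are defined analogously.

**Lemma 3.** *Consider any packing of $H\cup V$ in $K$ in which no item of $V$ lies below an item of $H$. Then the canonical arrangement of $H\cup V$ is a packing. The same holds if "below" is replaced by "above", "left of" or "right of".*

*Proof.* By reflecting or transposing the given packing, it suffices to treat "below". All items of $H$ meet the line $x=N/2$, so their $y$-projections are disjoint. Likewise, the $x$-projections of the items of $V$ are disjoint. Hence both stacks fit in $K$.

Let $i\in H$ and $j\in V$. Let $H'$ be the prefix of $H$ ending with $i$, and $V'$ the prefix of $V$ ending with $j$. In the canonical arrangement $top(i)=h(H')$ and $right(j)=w(V')$. Let $i'$ be the topmost item of $H'$ in the *given* packing.

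If some $j'\in V'$ shares a vertical line with $i'$, then $j'$ lies above $i'$, and so $h(H')+h(j)\le h(H')+h(j')\le N$. Otherwise the $x$-projection of $i'$ avoids those of $V'$, and so $w(V')+w(i)\le w(V')+w(i')\le N$. In both cases (1) holds. ∎

Call an L-packing *$(\mathcal T,\mathcal R)$-restricted* if its horizontal items appear from bottom to top in the fixed order with top coordinates in $\mathcal T$, and its vertical items appear from left to right in the fixed order with right coordinates in $\mathcal R$.

**Lemma 4.** *A most profitable $(\mathcal T,\mathcal R)$-restricted L-packing can be found in time polynomial in $n+|\mathcal T|+|\mathcal R|$.*

*Proof.* We compute a most profitable path from $(0,0,0,0)$ in an acyclic graph of states $(a,b,t,r)$, where $t\in\mathcal T\cup\{0\}$ and $r\in\mathcal R\cup\{0\}$. A state records that the first $a$ horizontal and the first $b$ vertical items have been handled, and that the rectangle $[r,N]\times[t,N]$ is free.

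Let $i$ be the next horizontal item. One move skips $i$ and leads to $(a+1,b,t,r)$. If $w(i)\le N-r$, there is also a move for each $t'\in\mathcal T$ with $t+h(i)\le t'\le h_L$. It places $i$ with $top(i)=t'$, earns $p(i)$, and leads to $(a+1,b,t',r)$. The moves for vertical items are symmetric. Each item is placed inside the current free rectangle and outside the next one, so every path yields a restricted L-packing.

Conversely, given a restricted L-packing, we build a path along which the unplaced items always lie in the free rectangle. Let $i$ and $j$ be the first unplaced horizontal and vertical items of the packing. Suppose that $i$ exists, and that either $j$ does not exist or $top(i)+h(j)\le N$. Later vertical items are no taller than $j$, so all other unplaced items lie above height $top(i)$. We skip ahead to $i$ and place it. Otherwise, by (1), the symmetric step places $j$. ∎

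Let $k=1/\varepsilon$ and define

$$\mathcal T=\Big\{h(A)+a\cdot\frac{h(j)}{n}\ :\ A\subseteq I_{hor},\ |A|\le k,\ j\in I_{hor},\ a\in\{0,\dots,n^2\}\Big\}.$$

Define $\mathcal R$ in the same way from the widths of $I_{ver}$. Both sets have size $n^{O(1/\varepsilon)}$.

**Lemma 5.** *Some $(\mathcal T,\mathcal R)$-restricted L-packing has at least $1-\varepsilon$ times the profit of an optimal L-packing.*

*Proof.* In an L-packing no vertical item lies below a horizontal one. By Lemma 3 we may therefore assume that the optimal L-packing $H\cup V$ is canonical. Moving horizontal items down and vertical items left preserves (1), so the two stacks can be treated separately. We treat $H$, whose items we number $1,2,\dots$ from the bottom.

*Coloring.* For $i\le k$, let $A_i=\{1,\dots,i\}$ and give item $i$ color $i$. For $i>k$, obtain $A_i$ from $A_{i-1}\cup\{i\}$ by removing an item of least height. If the removed item is not $i$, then $i$ inherits its color. Otherwise $i$ gets any of the $k$ colors. For $i\ge k$, the set $A_i$ thus consists of $k$ tallest items among $1,\dots,i$, and it contains every color. Delete the cheapest of the $k$ color classes, $D$. Then $p(D)\le\varepsilon\,p(H)$.

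*Rounding.* Let $u_i$ be the least height in $A_i$ for $i\ge k$, and let $u_i=0$ for $i<k$. The sequence $u_i$ is non-decreasing. Put $s_i=h(\{1,\dots,i\}\setminus D)$. Then

$$s_i+u_i\le top(i)\qquad\text{and}\qquad 0\le s_i-h(A_i\setminus D)\le (n-1)u_i .$$

Both statements are trivial for $i<k$. For $i\ge k$, the first holds because $A_i$ contains a deleted item. The second holds because the items of $\{1,\dots,i\}\setminus A_i$ have height at most $u_i$.

The interval $\big[s_i+\frac{i-1}{n}u_i,\ s_i+\frac in u_i\big]$ has length $u_i/n$ and lies in $h(A_i\setminus D)+[0,nu_i]$. Hence it contains a point $\tau_i\in\mathcal T$. We give each surviving item $i$ the new top coordinate $\tau_i$.

Since $h(i)\le s_i\le\tau_i\le s_i+u_i\le top(i)$, the item stays in $K$ and does not move up. For surviving items $i'<i$ we have

$$\tau_i-\tau_{i'}\ \ge\ s_i-s_{i'}+\frac{(i-1)u_i-i'u_{i'}}{n}\ \ge\ h(i).$$

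So the items remain disjoint and in order. ∎

Theorem 1 follows from Lemmas 4 and 5.

## 3 A Simple Improved Approximation for Weighted 2DK

An item is *long* if one of its sides exceeds $N/2$, and *short* otherwise. It is *large* if both sides exceed $\varepsilon N$, and *thin* otherwise. We write $OPT_{long}$, $OPT_{short}$, $OPT_{large}$ and $OPT_{thin}$ for the corresponding parts of $OPT$.

We compute three packings, with profits $apx_C$, $apx_L$ and $apx_S$, and output the best. The first is given by the following lemma, which we prove in Section 4.

**Lemma 6.** *In polynomial time one can compute a packing of profit*

$$apx_C\ge p(OPT_{large})+\tfrac12\,p(OPT_{thin})-3\varepsilon\,opt.$$

For the second packing we apply Theorem 1 with $w_L=h_L=N$. Here $I_{hor}$ consists of the items wider than $N/2$, and $I_{ver}$ of the other long items.

**Lemma 7.** *We have $apx_L\ge\frac34\,p(OPT_{long})-\varepsilon\,opt$. If some $z\in OPT$ has both sides greater than $N/2$, this bound increases by $\frac14\,p(z)$.*

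*Proof.* Let $H=OPT\cap I_{hor}$ and $V=OPT\cap I_{ver}$. Let $H_1$ and $H_2$ be the items of $H$ with no item of $V$ below them and above them, respectively. Two items of $V$ cannot share a vertical line, so $H=H_1\cup H_2$. Similarly $V=V_1\cup V_2$, where $V_1$ and $V_2$ are the items of $V$ with no item of $H$ to their left and to their right, respectively.

By Lemma 3, each of the sets

$$H_1\cup V,\qquad H_2\cup V,\qquad H\cup V_1,\qquad H\cup V_2$$

has an L-packing. Every long item of $OPT$ belongs to at least three of them. The item $z$ lies in $H_1\cap H_2$, so it belongs to all four. Average over the four sets and apply Theorem 1. ∎

The third packing uses the following result. It is stated in [7] for the unit square, and the form below follows by scaling the axes.

**Theorem 8 (Jansen and Solis-Oba [7]).** *For every constant $\varepsilon>0$ there is a polynomial-time algorithm that, given items and a box of size $a\times b$, packs items without rotations into a box of size $a\times(1+\varepsilon)b$. Their profit is at least $1-\varepsilon$ times the optimum for the $a\times b$ box.*

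We apply it to the *narrowed knapsacks* $N\times(1-\varepsilon)N$ and $(1-\varepsilon)N\times N$, each time enlarging the shorter side. Both outputs fit in $K$. Let $apx_S$ be the larger of the two profits.

**Lemma 9.** $\displaystyle apx_S\ge\sum_{i\in OPT}\Big(1-\frac{w(i)+h(i)}{2N}\Big)p(i)-3\varepsilon\,opt.$

*Proof.* Divide $K$ into $1/\varepsilon$ equal vertical strips, and also into $1/\varepsilon$ equal horizontal strips. Choose one of these $2/\varepsilon$ strips uniformly at random, delete the items of $OPT$ that meet it, and close the gap. The remaining items fit in a narrowed knapsack.

Item $i$ meets at most $\frac{w(i)+h(i)}{\varepsilon N}+4$ strips, so it is deleted with probability at most $\frac{w(i)+h(i)}{2N}+2\varepsilon$. Theorem 8 loses at most another $\varepsilon\,opt$. ∎

**Theorem 10.** *The best of the three packings has profit at least $(\frac{15}{28}-O(\varepsilon))\,opt$.*

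*Proof.* The table lists the share of each class of $OPT$ guaranteed by Lemmas 6, 7 and 9, up to a total error of $O(\varepsilon)\,opt$.

| class | $apx_C$ | $apx_L$ | $apx_S$ | $\frac37apx_C+\frac17apx_L+\frac37apx_S$ |
|---|---|---|---|---|
| long, large | $1$ | $3/4$ | $0$ | $15/28$ |
| short, large | $1$ | $0$ | $1/2$ | $18/28$ |
| long, thin | $1/2$ | $3/4$ | $1/2$ | $15/28$ |
| short, thin | $1/2$ | $0$ | $3/4$ | $15/28$ |

The best of the three profits is at least the weighted average in the last column. ∎

## 4 Packing Around the Large Items

This section proves Lemma 6. We leave a constant number of items of $OPT$ in place, including all large ones. Almost every other item is then either low compared with the rows between these items, or narrow compared with the columns between them. We keep the more profitable of the two kinds and pack it by linear grouping.

### 4.1 Containers

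A *container* $C$ has a width $u$, a height limit $\eta$ and a capacity $c$. It occupies a rectangle of size $u\times(c+2\eta)$. It *admits* item $i$ if $w(i)\le u$ and $h(i)\le\eta$. The *size* of an admitted item is

$$s_C(i)=\begin{cases}h(i)&\text{if } w(i)>\varepsilon u,\\[2pt] \dfrac{w(i)h(i)}{(1-\varepsilon)u}&\text{otherwise.}\end{cases}$$

Note that $s_C(i)\le h(i)\le\eta$.

A *fractional assignment* gives a value $x_{iC}\ge0$ to each admitted pair. It must satisfy $\sum_C x_{iC}\le1$ for each item, and the *load* $\sum_i s_C(i)x_{iC}$ of each container must be at most its capacity. Its profit is $\sum_{i,C}p(i)x_{iC}$.

**Theorem 11 (Shmoys and Tardos [11]).** *For arbitrary non-negative sizes, a fractional assignment can be rounded in polynomial time to a 0/1 assignment on admitted pairs, with no smaller profit, in which each load exceeds the capacity by at most the largest size of an item admitted there.*

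The theorem is stated in [11] for minimum-cost assignments of all items. To obtain the form above, add a dummy container in which item $i$ has size $0$ and cost $p(i)$, and let all other costs be $0$.

**Lemma 12.** *Given a fractional assignment, one can pack items of at least the same profit into the containers in polynomial time.*

*Proof.* By Theorem 11 we may assume that each container receives whole items of total size at most $c+\eta$. Stack those wider than $\varepsilon u$. Above them, pack the others in shelves by Next-Fit-Decreasing-Height [4]: take them by non-increasing height, and open a new shelf whenever an item does not fit.

Every shelf but the last is filled to a width greater than $(1-\varepsilon)u$, with items at least as tall as the next shelf. So the height of the next shelf is at most the total size of these items. The first shelf has height at most $\eta$, and hence the total height is at most $c+2\eta$. ∎

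Call a container *standard* if $u$ is an item width or a power of two in $[1,N]$, $\eta$ is an item height, and $c\in\{\eta,2\eta,\dots,n\eta\}$. There are only polynomially many standard containers.

### 4.2 Partitioning a box into containers

Fix the constants

$$q=2/\varepsilon^2,\qquad m=q/\varepsilon,\qquad \beta=(m+1)^q+2,\qquad \mu=\varepsilon/(3\beta).$$

For $0<y\le1$, a *$y$-slice* of item $i$ is a rectangle of size $w(i)\times y\,h(i)$.

**Lemma 13.** *Suppose that a box of size $X\times Y$ in $K$ contains disjoint slices, one $y_i$-slice of each item $i$ of a set $F$, and that $h(i)\le\mu Y$ for all $i\in F$. Then $O_\varepsilon(1)$ standard containers fit together in the box and have a fractional assignment of $F$ with $(1-5\varepsilon)y_i\le\sum_Cx_{iC}\le y_i$ for all $i\in F$.*

*Proof.* Let $\lambda$ be the integer power of two with $\varepsilon X/2<\lambda\le\varepsilon X$. Call a slice *wide* if its width exceeds $\varepsilon\lambda$, and *narrow* otherwise.

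*Grouping.* A horizontal line meets at most $q$ wide slices, so their total height is at most $qY$. Sort them by non-increasing width and divide them into $m$ consecutive groups of equal total height $g\le\varepsilon Y$, cutting slices horizontally where needed. Let $u_0$ be the largest width, and let $u_t$ be the smallest width in group $t$. The widths in group $t$ then lie in $[u_t,u_{t-1}]$. (If there is no wide slice, omit the groups and the slots below.)

*Bands.* The *type* of a horizontal line through the box is the multiset of the group indices of the wide slices that it meets. There are at most $(m+1)^q$ types.

For each type, create a *band* of width $X$ whose height is the measure of the lines of that type. For each occurrence of an index $t$ in the type, put a *slot* of width $u_t$ into the band. These slots fit side by side. Fill the remaining width with as many *lanes* of width $\lambda$ as fit. Slots and lanes are as high as their band.

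Add a band of height $\varepsilon Y$ containing one slot of width $u_0$, and a band of height $2\varepsilon Y$ filled with lanes. There are at most $\beta$ bands, of total height $(1+3\varepsilon)Y$. Each contains $O_\varepsilon(1)$ slots and lanes.

*Assignment.* We measure sizes in a slot or lane as in a container of the same width. For $0\le t<m$, the slots with index $t$ have total height at least $g$. So group $t+1$ can be distributed fractionally among them.

Let $A$ be the total area of the narrow slices. On each line, these slices use at most the width that the slots of its type leave free. Lanes cover all but at most $\varepsilon X$ of that width. The last band adds lanes of area at least $(1-\varepsilon)X\cdot2\varepsilon Y\ge\varepsilon XY$. Hence the lanes have total area at least $A$, and total height at least $A/\lambda$. This is exactly the total size, in lanes, of a $1-\varepsilon$ fraction of all narrow slices.

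We can therefore assign a $1-\varepsilon$ fraction of every slice so that no load exceeds the height of its band. Multiply this assignment by $1-4\varepsilon$. At least a $1-5\varepsilon$ fraction of every slice remains assigned.

*Containers.* Let $\eta=\max_{i\in F}h(i)\le\mu Y$. Turn each slot or lane with positive load into a container of the same width. Its height limit is $\eta$, and its capacity is its load rounded up to a multiple of $\eta$. These containers are standard, because loads are at most $n\eta$ and a lane with positive load has $\lambda\ge1$.

Each container is at most $3\eta$ higher than its load. Arranged band by band, the containers thus need height at most

$$(1-4\varepsilon)(1+3\varepsilon)Y+3\beta\eta\le(1-\varepsilon)Y+\varepsilon Y=Y. \qquad ∎$$

### 4.3 Item classification

Let $B\subseteq OPT$. The lines through the sides of the items of $B$ divide $K$ into at most $2|B|+1$ *rows* and at most $2|B|+1$ *columns*. An item $i\in OPT\setminus B$ is

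- *flat* if $h(i)$ is at most $\mu$ times the height of every row that it meets;
- *slim* if $w(i)$ is at most $\mu$ times the width of every column that it meets.

Let $E(B)$ be the set of items of $OPT\setminus B$ that are neither flat nor slim.

**Lemma 14.** *There is a set $B$ with $OPT_{large}\subseteq B\subseteq OPT$, $|B|=O_\varepsilon(1)$ and $p(E(B))\le\varepsilon\,opt$.*

*Proof.* For any $B$, an item $i\in E(B)$ meets a row of some height $Y<h(i)/\mu$ and a column of some width $X<w(i)/\mu$. It therefore contains a $\mu X\times\mu Y$ rectangle that meets their common cell. This rectangle lies in the $3X\times3Y$ rectangle concentric with the cell. By area, each cell accounts for at most $9/\mu^2$ items, so $|E(B)|\le9(2|B|+1)^2/\mu^2$.

Let $B_0=OPT_{large}$, which has at most $1/\varepsilon^2$ items, and let $B_{t+1}=B_t\cup E(B_t)$. The sets $E(B_t)$ are disjoint, so $p(E(B_t))\le\varepsilon\,opt$ for some $t<1/\varepsilon$. Take $B=B_t$. ∎

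### 4.4 Main algorithm

*Proof of Lemma 6.* Take $B$ from Lemma 14. Transposing the instance if necessary, we may assume that the set $F$ of flat items satisfies

$$p(F)\ge\tfrac12\big(p(OPT\setminus B)-\varepsilon\,opt\big).$$

An item of $B$ that meets a row spans its whole height. Removing $B$ therefore splits each row into at most $|B|+1$ boxes, each as high as the row. The part of a flat item within a row is a slice lying in one of these boxes.

Apply Lemma 13 to every box. We obtain $O_\varepsilon(1)$ standard containers that fit in $K$ together with $B$, and a fractional assignment of $F$ to them with profit at least $(1-5\varepsilon)p(F)$.

The algorithm tries both orientations of the instance and all choices of $B\subseteq I$ and of standard containers within these constant bounds. There are polynomially many choices. For each one, it tests whether the $O_\varepsilon(1)$ rectangles fit in $K$. To do so it tries, for every pair, the four ways of separating them by an axis-parallel line, and solves the resulting linear inequalities. If they fit, it computes an optimal fractional assignment of $I\setminus B$ by linear programming and applies Lemma 12.

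The best packing found has profit at least

$$p(B)+(1-5\varepsilon)p(F)\ \ge\ p(B)+\tfrac12\,p(OPT\setminus B)-3\varepsilon\,opt.$$

Since $B\supseteq OPT_{large}$, the lemma follows. ∎

This completes the proof of the factor $\frac{28}{15}+\varepsilon$, and hence of $\frac{17}{9}+\varepsilon$.

## 5 A Refined Analysis

The entry $0$ for $apx_S$ in the first row of the table can be improved unless $OPT$ contains a *huge* item, one with both sides greater than $(\frac12+\varepsilon)N$. If there is a huge item, removing it leaves a hole that we can use.

**Lemma 15.** *If $z\in OPT$ is huge, then*

$$apx_S\ge p(OPT_{short})+\tfrac12\,p(OPT_{long}\setminus\{z\})-5\varepsilon\,opt.$$

*Proof.* Let $H$ and $V$ be the items of $OPT\setminus\{z\}$ with width and height, respectively, greater than $N/2$. They are disjoint, since only $z$ covers the center of $K$. By symmetry assume $p(H)\le p(V)$, and delete $H$ and $z$.

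The $x$-range of $z$ contains at least $1/(2\varepsilon)$ disjoint vertical strips of width $\varepsilon N$. Every item has a vertical side in the interior of at most two of them. So we can choose a strip for which the items with a vertical side in its interior have profit at most $4\varepsilon\,opt$. Delete these items too.

Each remaining item that meets the strip crosses it completely, above or below $z$. These items have total height at most $N-h(z)<h(z)$, and each has width at most $N/2<w(z)-\varepsilon N$. Take them out and close the strip. The place of $z$ becomes an empty rectangle of size $(w(z)-\varepsilon N)\times h(z)$, and we stack them there. All undeleted items now fit in a narrowed knapsack, and Theorem 8 applies. ∎

*Proof of Theorem 2.* Suppose first that $OPT$ has no huge item. Then $w(i)+h(i)\le(\frac32+\varepsilon)N$ for all $i\in OPT$, so Lemma 9 raises the entry for $apx_S$ in the first row to $\frac14$. The average

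$$\tfrac3{11}\,apx_C+\tfrac2{11}\,apx_L+\tfrac6{11}\,apx_S$$

then gives each of the four classes the share $\frac6{11}$.

Now suppose that $z\in OPT$ is huge. By Lemmas 6, 7 and 15, the shares in $(apx_C,apx_L,apx_S)$ are at least $(1,1,0)$ for $z$, $(\frac12,\frac34,\frac12)$ for the other long items, and $(\frac12,0,1)$ for the short items. The average

$$\tfrac27\,apx_C+\tfrac27\,apx_L+\tfrac37\,apx_S$$

gives each of these the share $\frac47>\frac6{11}$.

In both cases the best packing has profit at least $(\frac6{11}-O(\varepsilon))\,opt$. Rescaling $\varepsilon$ proves the theorem. ∎

## 6 Open Problems

Whether 2DK has a PTAS remains open. A smaller question is whether the coloring of Lemma 5 helps with ring packings, or with several L-shaped regions at once; both problems were posed in [5]. It would also be interesting to reach the factor $\frac{558}{325}+\varepsilon$ of [5] for unit profits without corridors.
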